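\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Dp}{D^p}
\newcommand{\CPI}{C_{\mathrm{PI}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\setm}{\setminus}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eqv}{\Leftrightarrow}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\vint}{\mathop{\rlap{\,--}\!\int}\nolimits}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the Poincar\'e inequality characterization
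of removable sets for Newtonian Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
Bj\"orn, Bj\"orn and Lahti showed that a null set with $p$-path almost
open complement is removable for Sobolev and Dirichlet spaces exactly when
the complement supports a $p$-Poincar\'e inequality. We give a short proof,
in weighted $\R^n$ and in metric spaces, which is the same for all
$1\le p<\infty$. It uses neither coverings, partitions of unity nor weak
compactness, and it shows that the complement need not be $p$-path almost
open. We also recover their results on isometric removability of null sets,
and show by an example that these do not extend to all sets of inner
measure zero.

\medskip\noindent
\emph{Key words and phrases}: Dirichlet space, doubling measure, Newtonian
space, noncomplete metric space, Poincar\'e inequality, removable set.

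\medskip\noindent
Mathematics Subject Classification (2020): Primary: 46E36;
Secondary: 30L99, 31E05, 46E35.}

\section{Introduction}

Deleting a set of measure zero from a space leaves integrals unchanged, but
it destroys curves and may therefore create new Sobolev functions. The set is
removable if this does not happen. For closed sets in unweighted $\R^n$ and
$p>1$, Koskela~\cite[Theorem~C]{Koskela} proved that removability is
equivalent to a $p$-Poincar\'e inequality on the complement.
Bj\"orn--Bj\"orn--Lahti~\cite{BBL} extended this to $p=1$, to Dirichlet
spaces, to metric spaces and to sets whose complement is merely $p$-path
almost open. Sufficient conditions for removability can be found in
Koskela--Shanmugalingam--Tuominen~\cite{KST}, Lahti~\cite{Lahti} and
Esmayli--Mishra~\cite{EM}.

Our aim is a short proof of the main theorem in~\cite{BBL}. In the Euclidean
setting we obtain the following statement. It is \cite[Theorem~1.1]{BBL}
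without the assumption that $\Om$ is $p$-path almost open.

\begin{thm}\label{thm-intro}
Let $1\le p<\infty$, let $w$ be a $p$-admissible weight on $\R^n$ and
$d\mu=w\,dx$. For any set $E$ with $\mu(E)=0$ and $\Om=\R^n\setm E$, the
following are equivalent\/\textup{:}
\begin{enumerate}
\item $E$ is removable for the Sobolev space $H^{1,p}(\Om,\mu)$.
\item $E$ is removable for the Dirichlet space $L^{1,p}(\Om,\mu)$.
\item $(\Om,\mu)$ supports a global $p$-Poincar\'e inequality.
\end{enumerate}
\end{thm}

As in \cite{BBL}, $p$-admissibility means that $\mu$ is globally doubling
and supports a global $p$-Poincar\'e inequality, and the two function spaces
are the spaces $\Np(\Om)$ and $\Dp(\Om)$ from Section~\ref{sect-ug}, up to
equality a.e. Theorem~\ref{thm-intro} is thus the case $Y=\R^n$ of
Theorem~\ref{thm-global} below. Its proof consists of
Section~\ref{sect-ext} and Proposition~\ref{prop-conv}, and relies only on
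the basic calculus of upper gradients.

In \cite{BBL}, removability is derived from the Poincar\'e inequality using
discrete convolutions, built from Whitney coverings and Lipschitz partitions
of unity. A weak limit of their gradients is extracted by reflexivity when
$p>1$, as in Bj\"orn--Bj\"orn~\cite{BBnoncomp}, and by an equi-integrability
lemma and the Dunford--Pettis theorem when $p=1$. Mazur's lemma then gives
strong convergence. Discrete convolutions also underlie the related results
on pairs of functions satisfying a Poincar\'e inequality in
Franchi--Haj\l asz--Koskela~\cite{FHK}.

We use plain averages of $u$ over balls of radius $r$. Along curves of length
at least $r$, they are controlled by averages of the gradient. These converge
\emph{strongly} in $L^p$, also for $p=1$, so a subsequence has a majorant in
$L^p$. A multiple of the majorant is then an upper gradient of the pointwise
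upper limit of the averages of $u$, and that limit is the required extension.

The estimate for ball averages along curves, and Lemma~\ref{lem-av}, are
taken from Di Marino--Squassina~\cite{DMS}, who build on the upper gradients
up to a scale of Ambrosio--Colombo--Di Marino~\cite{ACD}. In \cite{DMS} the
limit is taken weakly, by means of test plans. We replace that step by the
majorant, a device familiar from Fuglede's lemma~\cite{Fuglede}. This
produces a Newtonian function directly, with no completeness assumption.

For the converse, we apply the bounded inverse theorem to the sawtooth
functions $\dist(u,\eps\Z)$, which are small but have the same minimal weak
upper gradient as $u$. This turns an inequality between norms into a pointwise
inequality between gradients, and makes $p$-path almost openness unnecessary.
Localizing an energy by rapid oscillations is a known idea for Dirichlet forms
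and $p$-energies, see Le Jan~\cite{LeJan} and Sasaya~\cite{Sasaya}.

The metric versions \cite[Theorems~5.4 and~5.9]{BBL} also treat isometric
removability and local assumptions, and they allow $E$ to be nonmeasurable
with inner measure zero. Theorems~\ref{thm-global} and~\ref{thm-local}
contain all of their assertions, with one necessary exception. Their final
clause says that for $p$-path almost open complements, all the listed
conditions are equivalent. We prove this clause when $\mu(E)=0$. For
nonmeasurable $E$ it is false in general, as we show in
Section~\ref{sect-ex}.

\section{Upper gradients and Newtonian spaces}\label{sect-ug}

\emph{Throughout, $1\le p<\infty$ and $Y=(Y,d,\mu)$ is a metric space, where
$\mu$ is the completion of a Borel measure which is positive and finite on
balls. We fix $X\subset Y$ such that every measurable subset of $E:=Y\setm X$
has measure zero.}

\medskip

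Then $Y$ is separable and $X$ is dense in $Y$. We give $X$ the measure
$\mu_X(A\cap X)=\mu(A)$, for measurable $A\subset Y$. A measurable (Borel)
function on $X$ has a measurable (Borel) extension to $Y$, which is unique
a.e.\ and has the same integrals. We use such extensions without comment and
write $\mu$ for both measures. Balls $B=B(z,r)$ are open and taken in $Y$, and
$\la B=B(z,\la r)$. The balls of $X$ are the sets $B\cap X$ with $z\in X$.

Let $Z$ be an open subset of $X$ or of $Y$. Curves are nonconstant, compact
and parameterized by arc length. A property holds for \emph{$p$-a.e.\ curve}
if there is a Borel function $0\le\rho\in L^p$ such that
$\int_\ga\rho\,ds=\infty$ whenever the property fails for $\ga$. A Borel
function $g\ge0$ is an \emph{upper gradient} of $u\colon Z\to[-\infty,\infty]$
if
\begin{equation}\label{eq-ug}
 |u(x)-u(y)|\le\int_\ga g\,ds
\end{equation}
for every curve $\ga$ in $Z$ with end points $x$ and $y$. Such differences are
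read as $\infty$ if one of the terms is infinite. If \eqref{eq-ug} holds for
$p$-a.e.\ curve, then $g$ is a \emph{$p$-weak upper gradient}. The Dirichlet
space $\Dp(Z)$ consists of the measurable, a.e.\ finite functions with an
upper gradient in $L^p(Z)$. The Newtonian space is
$\Np(Z)=\Dp(Z)\cap L^p(Z)$.

We need the following facts, which hold without further assumptions on the
space, see Bj\"orn--Bj\"orn~\cite[Chapters~1 and~2]{BBbook}.
\begin{itemize}
\item[(N1)] A $p$-weak upper gradient in $L^p$ remains one if it is changed on
a null set, and it is an $L^p$-limit of upper gradients. Each $u\in\Dp(Z)$ has
an a.e.\ smallest $p$-weak upper gradient $g_{u,Z}\in L^p(Z)$.
\item[(N2)] Modulo equality a.e., $\Np(Z)$ is a Banach space with
$\|u\|_{\Np(Z)}^p=\int_Z(|u|^p+g_{u,Z}^p)\,d\mu$.
\item[(N3)] If $u,v\in\Dp(Z)$, then $g_{u,Z}=g_{v,Z}$ a.e.\ in $\{u=v\}$.
Restricting $u$ to an open subset does not change its minimal $p$-weak upper
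gradient there. The space $\Dp(Z)$ is closed under minima, maxima and
composition with Lipschitz functions, and its bounded elements form an algebra.
\item[(N4)] Each $u\in\Dp(Z)$ is absolutely continuous on $p$-a.e.\ curve.
If $\mu(N)=0$, then $\ga^{-1}(N)$ is null for $p$-a.e.\ curve $\ga$.
\end{itemize}
Clearly, $g_{v,X}\le g_{v,Y}$ a.e.\ for $v\in\Dp(Y)$.

The \emph{$p$-Poincar\'e inequality} holds for the ball $B=B(z,r)$, with
constants $\CPI$ and $\la\ge1$, if
\begin{equation}\label{eq-PI}
 \vint_B|u-u_B|\,d\mu\le \CPI\, r\biggl(\vint_{\la B}g^p\,d\mu\biggr)^{1/p}
\end{equation}
for all integrable $u$ on $\la B$ and all upper gradients $g$ of $u$ in
$\la B$. Here $u_B=\vint_B u\,d\mu$ is the mean value. By (N1), $g$ may also
be a $p$-weak upper gradient in $L^p$. The \emph{doubling} inequality for $B$
is $\mu(2B)\le C_\mu\mu(B)$. Either property holds \emph{within} an open set
if it holds, with fixed constants, for all balls contained in that set. It is
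\emph{global} if it holds within the whole space, and \emph{local} if every
point is the centre of a ball within which it holds. The same terminology is
used for $X$, with balls and upper gradients taken in $X$.

\begin{deff}
The set $E$ is \emph{removable} for $\Np(X)$ if every $u\in\Np(X)$ agrees
a.e.\ in $X$ with some $v\in\Np(Y)$. It is \emph{isometrically removable} if
in addition $g_{v,Y}=g_{v,X}$ a.e.\ for all $v\in\Np(Y)$. Replacing $\Np$ by
$\Dp$ gives the corresponding notions for $\Dp(X)$.

The set $X$ is \emph{$p$-path almost open} in $Y$ if $\ga^{-1}(X)$ is the
union of an open set and a null set for $p$-a.e.\ curve $\ga$ in $Y$.
\end{deff}

These are the notions used in \cite{BBL}, where removability is phrased in
terms of the spaces $\widehat N^{1,p}$ and $\widehat D^p$ of functions that
agree a.e.\ with members of $\Np$ and $\Dp$.

\section{Extending $\Np$-functions from $X$ to $Y$}\label{sect-ext}

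All our extensions are produced by the following observation. Note that each
curve in $G$ lies in $G_k$ for all large $k$, by compactness.

\begin{lem}\label{lem-lim}
Let $G$ be the union of open sets $G_1\subset G_2\subset\dots\subset Y$. Let
$v_k$ be measurable functions on $G_k$ which converge a.e.\ in $G$ to an a.e.\
finite function $u$, and let $0\le h\in L^p(G)$ be Borel. Assume that
\begin{equation}\label{eq-lim}
 \limsup_{k\to\infty}|v_k(x)-v_k(y)|\le\int_\ga h\,ds
\end{equation}
for $p$-a.e.\ curve $\ga$ in $G$, with end points $x$ and $y$. Then there is
$v\in\Dp(G)$ such that $v=u$ and $g_{v,G}\le h$ a.e.

In particular, this applies if $v_k\in\Dp(G_k)$ and $g_{v_k,G_k}\le h$ a.e.\
in $G_k$ for all $k$.
\end{lem}

\begin{proof}
Let $v=\limsup_{k\to\infty}v_k$ where this is finite, and $v=0$ elsewhere.
Then $v=u$ a.e. Suppose that \eqref{eq-lim} holds for $\ga$ with a finite
right-hand side. Then $\limsup_k v_k$ is either finite at both end points, or
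infinite at both. In either case $|v(x)-v(y)|\le\int_\ga h\,ds$.
\end{proof}

For $f\in L^q(Y)$, $1\le q<\infty$, consider the Borel functions
$A_rf(z)=\vint_{B(z,r)}f\,d\mu$.

\begin{lem}\label{lem-av}
Let $G\subset Y$ be open, and assume that $\mu(B(z,2r))\le C_\mu\mu(B(z,r))$
for all $z\in G$ and $r<\delta$. Then $A_rf\to f$ in $L^q(G)$ as $r\to0$.
\end{lem}

\begin{proof}
Let $r<\delta$. If $z\in G\cap B(y,r)$, then
$\mu(B(y,r))\le\mu(B(z,2r))\le C_\mu\mu(B(z,r))$. So by Jensen's inequality
and Fubini's theorem,
\[
 \int_G|A_rf|^q\,d\mu
 \le\int_Y|f(y)|^q\int_{G\cap B(y,r)}\frac{d\mu(z)}{\mu(B(z,r))}\,d\mu(y)
 \le C_\mu\int_Y|f|^q\,d\mu.
\]
It therefore suffices to consider a dense set of functions $f$, and for
Lipschitz functions with bounded support the convergence is clear.
\end{proof}

For Theorem~\ref{thm-intro}, the next result is only needed with $G=Y$.

\begin{prop}\label{prop-ext}
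Let $G\subset Y$ be open and $\delta>0$. Assume that all balls $B=B(z,r)$ with
$r<\delta$ and $\dist(z,G)<\delta$ satisfy $\mu(2B)\le C_\mu\mu(B)$ and, if
$z\in X$, that the $p$-Poincar\'e inequality holds for $B\cap X$ in $X$ with
constants $\CPI$ and $\la$. Then for each $u\in\Np(X)$ there is $v\in\Np(G)$
such that
\[
 v=u\quad\text{and}\quad g_{v,G}\le A_0g_{u,X}\quad\text{a.e.\ in }G,
 \qquad\text{where }A_0=12C_\mu^4\CPI.
\]
\end{prop}

\begin{proof}
Let $g=g_{u,X}$, and for $0<r<\delta/4\la$ put
\[
 u_r=A_ru\quad\text{and}\quad g_r=(A_{4\la r}g^p)^{1/p}.
\]
Let $x,y,z\in G$ with $d(x,z)\le r$ and $d(y,z)\le r$. Choose $z'\in X$ with
$d(z,z')<r$, and let $B=B(z',3r)$. Then $B(x,r)\subset B\subset B(x,8r)$,
likewise for $y$, and $\la B\subset B(z,4\la r)\subset2\la B$. Doubling and
the Poincar\'e inequality for $B\cap X$ give
\[
 |u_r(x)-u_r(y)|\le2C_\mu^3\vint_B|u-u_B|\,d\mu
 \le6C_\mu^3\CPI\,r\biggl(\vint_{\la B}g^p\,d\mu\biggr)^{1/p}
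 \le\tfrac12A_0\,r\,g_r(z).
\]
If $\ga$ is a curve in $G$ from $x$ to $y$ with length in $[\frac12r,r]$, then
integrating over $z$ along $\ga$ yields
\begin{equation}\label{eq-scale}
 |u_r(x)-u_r(y)|\le A_0\int_\ga g_r\,ds.
\end{equation}
By subdivision, \eqref{eq-scale} holds for all curves in $G$ of length at
least $r$.

By Lemma~\ref{lem-av}, $u_r\to u$ in $L^p(G)$ and $g_r^p\to g^p$ in $L^1(G)$.
As $|g_r-g|^p\le|g_r^p-g^p|$, also $g_r\to g$ in $L^p(G)$. Choose $r_k\to0$ so
that $u_{r_k}\to u$ a.e.\ in $G$ and $\|g_{r_k}-g\|_{L^p(G)}\le2^{-k}$. Then
\[
 h_m:=g+\sum_{k=m}^\infty|g_{r_k}-g|\in L^p(G)
\]
majorizes $g_{r_k}$ for $k\ge m$. By \eqref{eq-scale}, the functions
$v_k=u_{r_k}$ satisfy \eqref{eq-lim} with $h=A_0h_m$ on every curve in $G$.
Lemma~\ref{lem-lim}, with $G_k=G$, gives $v\in\Np(G)$, independent of $m$,
such that $v=u$ and $g_{v,G}\le A_0h_m$ a.e. Finally, let $m\to\infty$.
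\end{proof}

\section{Removable sets for Newtonian spaces}\label{sect-rem}

We now come to the metric form of Theorem~\ref{thm-intro}.

\begin{thm}\label{thm-global}
Let $Y$ have a globally doubling measure and support a global $p$-Poincar\'e
inequality. For the statements
\begin{enumerate}
\item\label{a} $E$ is removable for $\Np(X)$,
\item\label{b} $E$ is removable for $\Dp(X)$,
\item\label{c} $E$ is isometrically removable for $\Np(X)$,
\item\label{d} $E$ is isometrically removable for $\Dp(X)$,
\item\label{e} $X$ supports a global $p$-Poincar\'e inequality with the same
constants as $Y$,
\item\label{f} $X$ supports a global $p$-Poincar\'e inequality,
\end{enumerate}
we have
\[
 \text{\ref{c}}\eqv\text{\ref{d}}\imp\text{\ref{e}}\imp
 \text{\ref{f}}\eqv\text{\ref{b}}\eqv\text{\ref{a}}.
\]
If $\mu(E)=0$ and $X$ is $p$-path almost open in $Y$, then all six statements
are equivalent.
\end{thm}

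Most of the implications come from the following proposition, which requires
neither doubling nor a Poincar\'e inequality. The truncation in its second
step is similar to that in \cite[Theorem~5.7]{BBL}.

\begin{prop}\label{prop-conv}
If $E$ is removable for $\Np(X)$, then there is a constant $K$ with the
following property. For each open $G\subset Y$ and each $u\in\Dp(G\cap X)$
there is $v\in\Dp(G)$ such that
\[
 v=u\quad\text{and}\quad g_{v,G}\le Kg_{u,G\cap X}\quad\text{a.e.\ in }G.
\]
If $E$ is isometrically removable for $\Np(X)$, then one can take $K=1$.
\end{prop}

\begin{proof}
Restriction to $X$ is a bounded bijection between the Banach spaces in (N2).
By the bounded inverse theorem, there is $K$ such that
\begin{equation}\label{eq-norm}
 \|w\|_{\Np(Y)}\le K\|w\|_{\Np(X)}\quad\text{for all }w\in\Np(Y).
\end{equation}
In the isometric case this holds with $K=1$.

\emph{Step} 1. \emph{If $v\in\Np(Y)$ is bounded, then $g_{v,Y}\le Kg_{v,X}$
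a.e.} Let $F\subset Y$ be closed and bounded, let
$F_\eps=\{y:\dist(y,F)<\sqrt\eps\,\}$, and put
\[
 f=\dist(v,\eps\Z),\quad
 \psi=\bigl(\eps-\sqrt\eps\dist(\,\cdot\,,F)\bigr)_+
 \quad\text{and}\quad w=\min\{f,\psi\}\in\Np(Y).
\]
On each of countably many measurable sets covering $Y$, the function $f$ has
the form $c\pm v$. So by (N3), $f$ and $v$ have the same minimal $p$-weak upper
gradient, both in $Y$ and in $X$. Moreover, $w=f$ on $F$, $w=0$ outside
$F_\eps$, $0\le w\le\eps$, and $\psi$ is $\sqrt\eps$-Lipschitz. Hence (N3) and
\eqref{eq-norm} give
\[
 \int_Fg_{v,Y}^p\,d\mu\le\|w\|_{\Np(Y)}^p
 \le K^p\int_{F_\eps}\bigl(\eps^p+\max\{g_{v,X},\sqrt\eps\,\}^p\bigr)\,d\mu.
\]
Letting $\eps\to0$ shows that $\int_Fg_{v,Y}^p\,d\mu\le K^p\int_Fg_{v,X}^p\,d\mu$.
The claim follows, since every set of positive measure contains a closed
bounded set of positive measure.

\emph{Step} 2. Let $u\in\Dp(G\cap X)$. Fix $y_0\in Y$ and put
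\begin{align*}
 G_k&=\{y\in B(y_0,k):\dist(y,Y\setm G)>1/k\},\\
 u_k&=(1-2k\dist(\,\cdot\,,G_k))_+\max\{-k,\min\{u,k\}\},
\end{align*}
with $u_k=0$ in $X\setm G$. The function $u_k$ is bounded and vanishes outside
$G_{2k}$, which is bounded and lies at positive distance from $Y\setm G$. So
$u_k\in\Np(X)$. By removability it agrees a.e.\ with some $v_k\in\Np(Y)$, which
after truncation is bounded. By Step~1 and (N3),
\[
 g_{v_k,G_k}\le Kg_{u_k,X}\le Kg_{u,G\cap X}\quad\text{a.e.\ in }G_k.
\]
Since $v_k\to u$ a.e.\ in $G$, Lemma~\ref{lem-lim} concludes the proof.
\end{proof}

The next lemma is only needed for the last clauses of
Theorems~\ref{thm-global} and~\ref{thm-local}. It is a case of
Bj\"orn--Bj\"orn~\cite[Proposition~3.5]{BBnonopen}, and we include a proof.

\begin{lem}\label{lem-isom}
Assume that $\mu(E)=0$ and that $X$ is $p$-path almost open in $Y$. If
$G\subset Y$ is open and $v\in\Dp(G)$, then $g_{v,G}=g_{v,G\cap X}$ a.e.
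\end{lem}

\begin{proof}
Let $g\in L^p$ be an upper gradient of $v$ in $G\cap X$. By the assumptions and
(N4), for $p$-a.e.\ curve $\ga$ in $G$ the function $v\circ\ga$ is absolutely
continuous, $g\circ\ga$ is integrable, and $\ga^{-1}(X)$ contains an open set
of full measure. Applying \eqref{eq-ug} on subintervals of this open set gives
$|(v\circ\ga)'|\le g\circ\ga$ a.e. Thus $g$ is a $p$-weak upper gradient of $v$
in $G$, and (N1) yields $g_{v,G}\le g_{v,G\cap X}$. The reverse inequality is
clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-global}]
\ref{f} $\imp$ \ref{a} This is Proposition~\ref{prop-ext} with $G=Y$.

\ref{a} $\imp$ \ref{b} and \ref{c} $\imp$ \ref{d} Use
Proposition~\ref{prop-conv} with $G=Y$. For the isometry, apply it to the
restriction of $v\in\Dp(Y)$, which by (N3) gives $g_{v,Y}\le g_{v,X}$ a.e.

\ref{b} $\imp$ \ref{a} and \ref{d} $\imp$ \ref{c} These hold because
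$\Np=\Dp\cap L^p$.

\ref{a} $\imp$ \ref{f} and \ref{c} $\imp$ \ref{e} Let $B$ be a ball centred in
$X$ for which \eqref{eq-PI} holds in $Y$. Let $u$ be integrable on
$\la B\cap X$ with an upper gradient $g$ there, which we may assume to be in
$L^p$. Proposition~\ref{prop-conv} with $G=\la B$ gives $v\in\Dp(\la B)$ with
$v=u$ and $g_{v,\la B}\le Kg$ a.e. Inserting $v$ into \eqref{eq-PI} proves the
$p$-Poincar\'e inequality for $B\cap X$ with constants $K\CPI$ and $\la$.
Under \ref{c} we have $K=1$.

\ref{e} $\imp$ \ref{f} is obvious. Under the additional assumptions,
\ref{a} $\imp$ \ref{c} by Lemma~\ref{lem-isom}.
\end{proof}

The same arguments work under local assumptions.

\begin{thm}\label{thm-local}
\textup{(Local version)}
Let $Y$ have a locally doubling measure and support a local $p$-Poincar\'e
inequality. Let \ref{a}--\ref{d} be as in Theorem~\ref{thm-global}, and
consider also\/\textup{:}
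\begin{itemize}
\item[\textup{(e$'$)}] If the $p$-Poincar\'e inequality holds in $Y$ for a ball
$B$ centred in $X$, then it holds in $X$ for $B\cap X$ with the same constants.
\item[\textup{(f$'$)}] $Y$ is covered by countably many balls $B_j$ centred in
$X$, such that the $p$-Poincar\'e inequality for $X$ holds within each
$B_j\cap X$.
\end{itemize}
Then \ref{c} $\eqv$ \ref{d} $\imp$ \textup{(e$'$)} $\imp$ \textup{(f$'$)} and
\ref{c} $\imp$ \ref{a} $\eqv$ \ref{b} $\imp$ \textup{(f$'$)}.
If $\mu(E)=0$ and $X$ is $p$-path almost open in $Y$, then all six statements
are equivalent.
\end{thm}

\begin{proof}
The previous proof gives \ref{a} $\eqv$ \ref{b} and
\ref{d} $\eqv$ \ref{c} $\imp$ (e$'$). It also shows that \ref{a} implies (e$'$)
with $\CPI$ replaced by $K\CPI$.

This weaker form of (e$'$) implies (f$'$). Indeed, let the $p$-Poincar\'e
inequality for $Y$ hold within $B(y,3s)$, and pick $x\in X\cap B(y,s)$. As $X$
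is dense, every ball $B$ with $B\cap X\subset B(x,s)$ lies in $B(y,3s)$. So the
$p$-Poincar\'e inequality for $X$ holds within $B(x,s)\cap X$. Since
$y\in B(x,s)$, countably many such balls cover $Y$.

It remains to prove (f$'$) $\imp$ \ref{c} under the additional assumptions.
Each $y\in Y$ has a ball $B(y,3\delta)$ which lies in some $B_j$ and within
which $\mu$ is doubling. Then $G=B(y,\delta)$ satisfies the assumptions of
Proposition~\ref{prop-ext}. So does any finite union of such sets, because
doubling allows us to pass to the largest $\la$ after increasing $\CPI$ and
decreasing $\delta$. Write $Y$ as an increasing union of such finite unions
$G_k$. Given $u\in\Np(X)$, we obtain $v_k\in\Np(G_k)$ with $v_k=u$ a.e. By
Lemma~\ref{lem-isom} and (N3), $g_{v_k,G_k}=g_{u,X}$ a.e.\ in $G_k$. Now
Lemma~\ref{lem-lim} shows that $E$ is removable for $\Np(X)$, and
Lemma~\ref{lem-isom} that it is isometrically so.
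\end{proof}

\section{A removable set which is not isometrically removable}\label{sect-ex}

This section is not used above. It explains why the last clauses of
Theorems~\ref{thm-global} and~\ref{thm-local} assume that $\mu(E)=0$, unlike
those of \cite[Theorems~5.4 and~5.9]{BBL}. We say that a subset of $\R^3$ is
\emph{thick} if it meets every compact set of positive measure. Thick sets
inherit a doubling measure from Lebesgue measure, as in Section~\ref{sect-ug}.

\begin{thm}\label{thm-ex}
There are thick sets $X\subset Y\subset\R^3$ such that for all $1\le p<\infty$,
\begin{enumerate}
\item\label{x1} $X$ and $Y$ support global $p$-Poincar\'e inequalities, and
$E=Y\setm X$ is removable for $\Np(X)$\textup{;}
\item\label{x2} each curve in $Y$ lies either in $X$ or in $E$, so that $X$ is
$p$-path almost open in $Y$\textup{;}
\item\label{x3} $E$ is not isometrically removable for $\Np(X)$.
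\end{enumerate}
\end{thm}

Let $e_1,e_2,e_3$ be the standard basis and $e_4=(1,1,1)/\sqrt3$. A line is
\emph{admissible} if it is parallel to one of these vectors. We write $\cc$
for the cardinality of $\R$.

\begin{lem}\label{lem-lines}
If a curve is covered by a family $\mathcal L$ of fewer than $\cc$ pairwise
disjoint admissible lines, then it lies in one of them.
\end{lem}

\begin{proof}
Call a set \emph{small} if countably many lines from $\mathcal L$ cover it. By
Sierpi\'nski's theorem~\cite{Sier}, a compact interval has no nontrivial
partition into countably many closed sets. It is thus enough to show that the
image $S$ of the curve is small.

Suppose not, and delete from $S$ all its small relatively open subsets. By the
Lindel\"of property, this leaves a nonempty compact set $S'$ in which no
nonempty relatively open set $W$ is small. An admissible line not in
$\mathcal L$ meets $S$ in a compact set of fewer than $\cc$ points, hence in a
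countable set. So $W$ is not covered by the four admissible lines through one
of its points. Therefore $W$ has two nonempty relatively open subsets whose
closures meet no common admissible line. Iterating this splitting gives $\cc$
points of $S'$, no two of which lie on the same admissible line. This
contradicts the assumption on $\mathcal L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex}]
List all curves in $\R^3$ as $\ga_\alpha$, $\alpha<\cc$. List also all pairs
$(F_\alpha,i_\alpha)$, $\alpha<\cc$, of a compact set of positive measure and
an index in $\{1,2,3,4\}$. We choose lines and mark points by transfinite
recursion.

At stage $\alpha$, choose a line $L_\alpha$ parallel to $e_{i_\alpha}$ which
meets $F_\alpha$ and avoids all earlier lines and marked points. To see that
this is possible, project along $e_{i_\alpha}$. The obstacles become fewer than
$\cc$ points and lines, the latter in at most three directions. By Fubini's
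theorem, some line in a further direction meets the projection of $F_\alpha$ in
$\cc$ points, and each obstacle excludes at most one of them. Next, unless
$\ga_\alpha$ lies in one of the lines $L_\beta$, $\beta\le\alpha$, use
Lemma~\ref{lem-lines} to mark a point of $\ga_\alpha$ outside all these lines.

Let $X_i$ be the union of the chosen lines parallel to $e_i$, and put
$X=X_1\cup X_2\cup X_3$ and $Y=X\cup X_4$. Each $X_i$ is thick. No marked point
belongs to $Y$, so every curve in $Y$ lies in a single $L_\alpha$. This
proves~\ref{x2}.

Let $Z$ be $X$ or $Y$, let $X_i\subset Z$, and let $u\in\Np(Z)$ have an upper
gradient $g\in L^p(Z)$. Extend $u$ and $g$ to $\R^3$. For each $t>0$, the
inequality
\[
 |u(x+te_i)-u(x)|\le\int_0^tg(x+se_i)\,ds
\]
holds on a measurable set containing $X_i$, and hence a.e. Dividing by $t$ and
letting $t\to0$ gives $|\int u\,\partial_{e_i}\varphi\,dx|\le\int g|\varphi|\,dx$
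for $\varphi\in C_0^\infty(\R^3)$. Thus the distributional derivative is a
function, and
\begin{equation}\label{eq-dir}
 |\partial_{e_i}u|\le g\quad\text{a.e.}
\end{equation}
In particular, $u\in W^{1,p}(\R^3)$, so $u$ agrees a.e.\ with a function in
$\Np(\R^3)$, see Haj\l asz~\cite[Theorem~7.13]{Haj}. Hence $\R^3\setm Z$ is
removable for $\Np(Z)$, and \ref{x1} follows from Theorem~\ref{thm-global}.

Finally, let $u\in C_0^\infty(\R^3)$ equal $x_1+x_2+x_3$ in the unit ball $B$.
All curves in $X$ are parallel to the axes, so $g_{u,X}\le1$ a.e.\ in $B$. On
the other hand, \eqref{eq-dir} with $Z=Y$ and $i=4$, together with (N1), gives
$g_{u,Y}\ge\sqrt3$ a.e.\ in $B$. This proves~\ref{x3}.
\end{proof}

\begin{remark}
The space $Y$ above is not locally compact, and this is essential. If $Y$ is
locally compact, then the hypothesis $\mu(E)=0$ can be dropped from the last
clauses of Theorems~\ref{thm-global} and~\ref{thm-local}, by results in
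\cite{BBL} which are independent of removability. Indeed, by
\cite[Theorems~3.7 and~7.2]{BBL}, a $p$-path almost open set $X$ contains a
measurable set $V$ such that $p$-a.e.\ curve has zero length in $X\setm V$.
Each of the six statements gives a local $p$-Poincar\'e inequality on $X$, so
\cite[Proposition~7.1]{BBL} applied in $X$ yields $\mu_X(X\setm V)=0$. Thus
$\mu(Y\setm V)=0$ and $E$ is a null set.
\end{remark}

\end{document}
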